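\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}
\title{\bf Semi-singular and synchronized solutions of an elliptic system in the punctured space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the positive solutions of
$$-\Delta u=\mu_1u^{2q+1}+\beta u^qv^{q+1},\qquad -\Delta v=\mu_2v^{2q+1}+\beta v^qu^{q+1}\qquad\text{in }\R^n\setminus\{0\},$$
where $\mu_1,\mu_2,\beta>0$ and $\frac n{n-2}<p=2q+1<\frac{n+2}{n-2}$. Yang and Zou excluded semi-singular solutions for $n\ge4$ and expected the same for $n=3$. We show that this fails. For $n=3$, solutions that are semi-singular at infinity always exist. Solutions that are semi-singular at the origin exist for strong coupling but not for weak coupling, and we locate the transition up to an absolute factor. We also determine, in every dimension, exactly when all positive solutions have proportional components. Finally, for $n=3$ and the critical exponent $p=5$, we construct semi-singular solutions in the whole punctured space for every $\beta>0$.
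\end{abstract}

\section{Introduction and Main results}

This paper is about the system
\begin{equation}\label{S}
\begin{cases}
-\Delta u=\mu_1u^{2q+1}+\beta u^qv^{q+1}\\
-\Delta v=\mu_2v^{2q+1}+\beta v^qu^{q+1}
\end{cases}\quad\text{in }\R^n\setminus\{0\},
\end{equation}
with $n\ge3$ and $\mu_1,\mu_2,\beta>0$. A positive solution is a classical solution with $u,v>0$. We label the components so that $\mu_1\ge\mu_2$. Unless the critical exponent is mentioned explicitly, we assume
\begin{equation}\label{range}
\frac n{n-2}<p:=2q+1<\frac{n+2}{n-2}.
\end{equation}
Thus $q<1$ if $n\ge4$, and $1<q<2$ if $n=3$.

The nonlinearity is that of the coupled Schr\"odinger equations of nonlinear optics and Bose--Einstein condensation. Whether the components of a regular solution of such a system must be proportional has been much studied; see \cite{QS,WY,CLWY}. Isolated singularities of the rotation invariant system $-\Delta{\bf u}=|{\bf u}|^{p-1}{\bf u}$ are treated in \cite{GKS}.

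The model for \eqref{S} is the scalar equation
\begin{equation}\label{scalar}
-\Delta W=W^p,\qquad W>0\quad\text{in }\R^n\setminus\{0\}.
\end{equation}
Its solutions are radial. They are the function $C_0|x|^{-2/(p-1)}$, where $C_0^{p-1}=\frac2{p-1}\big(n-2-\frac2{p-1}\big)$, and the rescalings of one solution that decays like $|x|^{2-n}$; see \cite{GS,CGS}. If $W$ solves \eqref{scalar} and $k,l>0$ satisfy
\begin{equation}\label{alg}
\mu_1k^{2q}+\beta k^{q-1}l^{q+1}=1,\qquad \mu_2l^{2q}+\beta l^{q-1}k^{q+1}=1,
\end{equation}
then $(kW,lW)$ solves \eqref{S}.

\begin{definition}
A positive solution of \eqref{S} is \emph{synchronized} if it has the form $(kW,lW)$ or, equivalently, if $u/v$ is constant. It is \emph{semi-singular at $0$} if one component is bounded near $0$ and the other tends to $+\infty$. It is \emph{semi-singular at $\infty$} if, for large $|x|$, one component is $O(|x|^{2-n})$ and the other lies between two positive multiples of $|x|^{-2/(p-1)}$.
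\end{definition}

Our starting point is the following theorem of Yang and Zou.

\medskip
\noindent{\bf Theorem A} \cite[Theorem 1.2]{YZ}. {\it If $n\ge4$, then no positive solution of \eqref{S} is semi-singular at $0$ or at $\infty$. Every positive solution satisfies
\begin{equation}\label{two}
C_1|x|^{-\frac2{p-1}}\le u(x),v(x)\le C_2|x|^{-\frac2{p-1}}
\end{equation}
near $0$. Near $\infty$, either \eqref{two} holds or $u,v=O(|x|^{2-n})$. If $n=3$, the estimates at either end hold provided that \eqref{S} has no solution semi-singular at that end.}
\medskip

Two questions are left open in \cite{YZ}. The first is {\it whether semi-singular solutions exist when $n=3$}; the authors expected that they do not. The second is {\it whether every positive solution is synchronized}.

As far as we know, the other work on these questions concerns the critical exponent $p=\frac{n+2}{n-2}$. There, Chen and Lin \cite{CL} excluded semi-singular solutions for $n\ge4$. Recently Chen, Yang and Yu \cite{CYY} extended this to a punctured ball, and they constructed semi-singular solutions in a punctured ball for $n=3$. For $n=4$, Chen, Wei and Yang \cite{CWY} proved synchronization when $\beta\ge\min\{\mu_1,\mu_2\}$, and found non-synchronized solutions for smaller $\beta$ under a nonresonance condition.

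Our first result concerns the first question. For $n=3$ and $3<p<5$, put
\begin{equation}\label{Theta}
\Theta:=\frac{p-3}{5-p}\;\beta\;\mu_1^{-\frac{p-3}{2(p-1)}}\mu_2^{-\frac{p+1}{2(p-1)}}.
\end{equation}

\begin{theorem}\label{T1}
Let $n=3$, $3<p<5$, $\mu_1\ge\mu_2>0$ and $\beta>0$.
\begin{itemize}
\item[(1)] System \eqref{S} always has a positive solution that is semi-singular at $\infty$. It satisfies \eqref{two} near $0$, and
$$\lim_{|x|\to\infty}|x|u(x)\in(0,\infty),\qquad \lim_{|x|\to\infty}|x|^{\frac2{p-1}}v(x)=\mu_2^{-\frac1{p-1}}C_0.$$
\item[(2)] If $\Theta\le\frac16$, then no positive solution is semi-singular at $0$. For every positive solution there are $k,l>0$ satisfying \eqref{alg} such that
$$\lim_{x\to0}|x|^{\frac2{p-1}}(u,v)=C_0(k,l).$$
Moreover, each $a\in(0,\infty)^2$ equals $\lim_{|x|\to\infty}|x|(u,v)$ for exactly one positive solution.
\item[(3)] There is an absolute constant $\Lambda$ such that, if $\Theta\ge\Lambda$, then \eqref{S} has a positive solution that is semi-singular at $0$.
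\end{itemize}
\end{theorem}

\begin{remark}
For $n=3$, the proviso of Theorem A at $\infty$ is therefore never satisfied, and the conclusion there fails. At $0$, estimate \eqref{two} holds unconditionally if $\Theta\le\frac16$, and fails for some solution if $\Theta\ge\Lambda$. This locates the transition up to a factor independent of $p,\mu_1,\mu_2$. The constant $\Lambda$ comes from a compactness argument, and we do not decide the whole range $\frac16<\Theta<\Lambda$.
\end{remark}

Our second result answers the second question for all parameters. Set
\begin{equation}\label{h}
h(s):=\mu_1s^{2q}+\beta s^{q-1}-\beta s^{q+1}-\mu_2,\qquad s>0.
\end{equation}
The map $(k,l)\mapsto k/l$ is a bijection from the positive solutions of \eqref{alg} onto the zeros of $h$. Let $s_-$ and $s_+$ be the least and the greatest zero. For $n\ge4$ define
$$\beta^*:=\sup_{0<s<1}\frac{\mu_2-\mu_1s^{2q}}{s^{q-1}-s^{q+1}}.$$
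This number is positive and finite, and it equals $q\mu_1$ when $\mu_1=\mu_2$.

\begin{theorem}\label{T2}
Let $\mu_1\ge\mu_2>0$, $\beta>0$, and assume \eqref{range}.
\begin{itemize}
\item[(1)] If $n\ge4$, every positive solution of \eqref{S} satisfies $s_-\le u/v\le s_+$ in $\R^n\setminus\{0\}$.
\item[(2)] If $n\ge4$, the following are equivalent:
\begin{itemize}
\item[(a)] every positive solution of \eqref{S} is synchronized;
\item[(b)] \eqref{alg} has exactly one solution with $k,l>0$;
\item[(c)] either $\beta>\beta^*$, or $\beta=\beta^*$ and $\mu_1=\mu_2$.
\end{itemize}
\item[(3)] If $n=3$, then \eqref{S} always has non-synchronized positive solutions.
\end{itemize}
\end{theorem}

\begin{remark}
Both bounds in (1) are attained by synchronized solutions. Under (c), the scalar theory shows that \eqref{S} has exactly two positive solutions up to scaling.
\end{remark}

Formally, $\Theta=\infty$ when $p=5$. Our last result confirms that in this case semi-singular solutions exist for every $\beta$. In contrast with the statement in \cite{CYY}, they are positive in all of $\R^3\setminus\{0\}$, and the singular component may approach any Fowler solution.

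\begin{theorem}\label{T3}
Let $n=3$, $p=5$, $\mu_1\ge\mu_2>0$ and $\beta>0$. Let $v_0>0$ solve $-\Delta v_0=\mu_2v_0^5$ in $\R^3\setminus\{0\}$, with a non-removable singularity at $0$. Then \eqref{S} has a positive solution such that
$$\lim_{x\to0}u(x)\in(0,\infty),\qquad\lim_{x\to0}\frac{v(x)}{v_0(x)}=1.$$
\end{theorem}

We take from \cite{YZ} the radial symmetry, the upper bounds and the monotone energy. Invariant manifolds of a semi-trivial equilibrium were used in \cite{CYY} to construct local solutions. The difficulty here is to decide whether such a solution stays positive for all radii. For nonexistence we use a barrier for each component. For existence we first force one component of some solution to vanish, and then apply a connectedness argument. The Wronskian identity behind Theorem \ref{T2} is a familiar tool, see \cite{WY,CWY}, and the variables of Sect.~3 are of the kind used in \cite{BG}. The area argument for Theorem \ref{T3} is in the spirit of McGehee's work on the restricted three-body problem \cite{M}.

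Sect.~2 sets up the ODE system. Sect.~3 contains the lemmas that are specific to $n=3$. The three theorems are proved in Sect.~4. The letters $c,C$ denote positive constants that may change from line to line.

\section{Radial solutions}

Put
$$\delta=\frac1q,\qquad\gamma=n-2-\delta,\qquad\tau=\delta-\gamma,\qquad\sigma=\delta\gamma=C_0^{2q}.$$
All four numbers are positive by \eqref{range}. We use the following fact from \cite[Theorem 2.1 and Lemma 3.1]{YZ}, where regular solutions are excluded by \cite{RZ}: {\it every positive solution of \eqref{S} is radial, and $u+v+|x|(|\nabla u|+|\nabla v|)\le C|x|^{-\delta}$.}

With $r=|x|$, $t=-\ln r$ and $w=(w_1,w_2)=r^\delta(u,v)$, the system becomes
\begin{equation}\label{ode}
w_i''+\tau w_i'-\sigma w_i+f_i(w)=0,\qquad f_i(w)=\mu_iw_i^p+\beta w_i^qw_j^{q+1}.
\end{equation}
Here and below $i\in\{1,2\}$ and $j=3-i$. The linear part has characteristic roots $\gamma$ and $-\delta$. We write $V_i=f_i(w)/w_i$ and $\Q=(0,\infty)^2$. System \eqref{ode} reads $w''+\tau w'+\nabla\Phi(w)=0$, where
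$$\Phi(w)=-\frac\sigma2|w|^2+\frac{G(w)}{p+1},\qquad G(w)=\mu_1w_1^{p+1}+2\beta(w_1w_2)^{q+1}+\mu_2w_2^{p+1}.$$
Hence the energy $\Psi=\frac12|w'|^2+\Phi(w)$ satisfies $\Psi'=-\tau|w'|^2$.

The equilibria in $\overline\Q$ are
$$0,\qquad e_1=\big((\sigma/\mu_1)^{1/(2q)},0\big),\qquad e_2=\big(0,(\sigma/\mu_2)^{1/(2q)}\big),$$
and the points $C_0(k,l)$ with $k,l>0$ solving \eqref{alg}. At each equilibrium $e$ we have $\Phi(e)=-\frac{q\sigma}{p+1}|e|^2$. Since $\mu_1\ge\mu_2$,
\begin{equation}\label{bdry}
\min_{\partial\Q}\Phi=\Phi(e_2).
\end{equation}

The function $h$ is a combination of four distinct powers. By Rolle's theorem it has at most three zeros, counted with multiplicity. If $n\ge4$, it is positive near $0$ and negative near $\infty$. If $n=3$, these signs are reversed. Therefore
\begin{equation}\label{zeros}
\begin{gathered}
\text{$h$ has a single zero, at which it changes sign,}\\
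\text{or one simple and one double zero, or three simple zeros.}
\end{gathered}
\end{equation}
In particular there are finitely many equilibria.

By an {\it orbit} we mean a solution $w:(-\infty,T)\to\Q$ of \eqref{ode}, with $T\le\infty$ maximal, such that $(w,w')$ is bounded near $-\infty$. It is {\it global} if $T=\infty$. The positive solutions of \eqref{S} correspond exactly to the global orbits.

\begin{lemma}\label{limits}
Along an orbit, $\Psi<0$ and $(w,w')$ is bounded. As $t\to-\infty$, $w'\to0$ and $w$ tends to an equilibrium. If $T=\infty$, the same holds as $t\to+\infty$, with a nonzero equilibrium. If $T<\infty$, exactly one component vanishes at $T$.
\end{lemma}

\begin{proof}
Consider a half-line on which $(w,w')$ is bounded. There $w'\in L^2$ by the energy identity, and $w''$ is bounded and uniformly continuous. Hence $w'\to0$, then $w''\to0$, and so $\nabla\Phi(w)\to0$. The limit set of $w$ is connected and consists of equilibria, so it is a point.

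Let $e$ be the limit at $-\infty$. Then $\Psi(t)\le\Phi(e)\le0$, and $\Psi(t)=0$ would force $w\equiv e=0$ on $(-\infty,t]$. So $\Psi<0$, and $(w,w')$ is bounded because $\Phi$ is coercive. Since $\Psi$ is nonincreasing, $w$ stays away from $0$ as $t\to T$. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{family}
For each $a\in\Q$ there is a unique orbit $w^a$ such that $y=e^{-\gamma t}w^a\to a$ as $t\to-\infty$. It satisfies
\begin{equation}\label{int}
y(t)=a-\frac1{n-2}\int_{-\infty}^t\big(1-e^{-(n-2)(t-\rho)}\big)e^{2q\gamma\rho}f(y(\rho))\,d\rho.
\end{equation}
Both components of $y$ decrease, and the Cauchy data of $w^a$ at a given time depend continuously on $a$. If $h(a_1/a_2)=0$, then $w^a$ is global and tends to the positive equilibrium on the ray through $a$.
\end{lemma}

\begin{proof}
We have $y''+(n-2)y'=-e^{2q\gamma t}f(y)$. Along an orbit, $e^{(n-2)t}y'=e^{\delta t}(w'-\gamma w)\to0$ at $-\infty$. Two integrations give \eqref{int}. Since $f$ is smooth near $a$, equation \eqref{int} is uniquely solvable by contraction on a half-line $(-\infty,t_0]$, locally uniformly in $a$. We then continue the solution by \eqref{ode}. If $h(a_1/a_2)=0$, then $f$ maps the ray through $a$ into itself. So $w^a$ stays on this ray, and Lemma \ref{limits} applies.
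\end{proof}

Along an orbit put $s=w_1/w_2$ and $J=e^{\tau t}(w_1'w_2-w_1w_2')=e^{\tau t}w_2^2s'$. Since $V_1-V_2=w_2^{2q}h(s)$, we obtain
\begin{equation}\label{J}
J'=-e^{\tau t}w_2^{p+1}s\,h(s),\qquad J(-\infty)=0.
\end{equation}
We call a positive equilibrium a {\it sink} if $h$ changes from negative to positive at the corresponding zero.

\begin{lemma}\label{sink}
If $e$ is a sink, then every solution with Cauchy data close to $(e,0)$ stays in $\Q$ for all later times and tends to $e$.
\end{lemma}

\begin{proof}
With $g(s)=G(s,1)(1+s^2)^{-q-1}$, we have
\begin{equation}\label{polar}
\Phi(w)=-\frac\sigma2|w|^2+\frac{g(s)}{p+1}|w|^{p+1},\qquad g'(s)=\frac{(p+1)s\,h(s)}{(1+s^2)^{q+2}}.
\end{equation}
So $(e,0)$ is a strict local minimum of $\Psi$. A solution starting close to it remains in a small neighborhood that contains no other equilibrium. It converges by the proof of Lemma \ref{limits}.
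\end{proof}

\section{Crucial lemmas in dimension three}

In this section $n=3$, so that $1<q<2$ and $\gamma=1-\delta=(q-1)/q$. The extension of $\Phi$ that is even in each variable is $C^2$, so \eqref{ode} defines a $C^1$ vector field on $\R^4$. The eigenvalues of its linearization at $(e,0)$ are the roots of
\begin{equation}\label{eig}
\lambda^2+\tau\lambda+\nu=0,\qquad\nu\text{ an eigenvalue of }D^2\Phi(e).
\end{equation}
We have $D^2\Phi(0)=-\sigma\,{\rm Id}$, $D^2\Phi(e_1)={\rm diag}(2q\sigma,-\sigma)$ and $D^2\Phi(e_2)={\rm diag}(-\sigma,2q\sigma)$. These three equilibria are therefore hyperbolic.

Along an orbit define
$$X_i=\delta+\frac{w_i'}{w_i},\qquad Y_i=\mu_iw_i^{2q},\qquad Z_i=\beta w_i^{q-1}w_j^{q+1}.$$
Thus $X_1=-ru_r/u$, $X_2=-rv_r/v$ and $V_i=Y_i+Z_i$. From \eqref{ode},
\begin{equation}\label{XYZ}
\begin{gathered}
X_i'=X_i(1-X_i)-V_i,\qquad Y_i'=2(qX_i-1)Y_i,\\
Z_i'=\big[2(qX_i-1)+(q+1)(X_j-X_i)\big]Z_i.
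\end{gathered}
\end{equation}
Let $\beta_i=\beta\mu_i^{-\frac{q-1}{2q}}\mu_j^{-\frac{q+1}{2q}}$. Then
\begin{equation}\label{betas}
Z_i=\beta_iY_i^{\frac{q-1}{2q}}Y_j^{\frac{q+1}{2q}},\qquad\beta_2\le\beta_1,\qquad\Theta=\frac{q-1}{2-q}\beta_1.
\end{equation}

\begin{lemma}\label{basic}
Let $w$ be an orbit.
\begin{itemize}
\item[(1)] We have $0<V_i\le(2q-1)(1-X_i)$ and $Y_i\le(2q-1)\gamma$.
\item[(2)] If $w$ is global, then $V_i\le3X_i$. In particular $0<X_i<1$ and $V_i<3$.
\item[(3)] If $w_i\to0$ at $-\infty$, then $X_i\to1$ and $e^{-\gamma t}w_i$ has a positive finite limit there. If $w$ is global and $w_i\to0$ at $+\infty$, then $X_i\to0$ and $e^{\delta t}w_i$ has a positive finite limit there.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By \eqref{ode} and boundedness,
$$(1-X_i)w_i=\gamma w_i-w_i'=\int_{-\infty}^te^{-\delta(t-\rho)}f_i(w(\rho))\,d\rho>0.$$
So both components of $e^{-\gamma t}w$ decrease, and $f_i(w(\rho))\ge e^{-p\gamma(t-\rho)}f_i(w(t))$ for $\rho\le t$. As $\delta+p\gamma=2q-1$, the first inequality follows. It shows that $w_i'<0$ whenever $Y_i>(2q-1)\gamma$. If $Y_i>(2q-1)\gamma$ at some time, this therefore holds at all earlier times. That contradicts $Y_i(-\infty)\le\sigma<(2q-1)\gamma$.

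(2) In the same way,
$$X_iw_i=\int_t^\infty e^{-\gamma(\rho-t)}f_i(w(\rho))\,d\rho>0.$$
So both components of $e^{\delta t}w$ increase, and $f_i(w(\rho))\ge e^{-p\delta(\rho-t)}f_i(w(t))$ for $\rho\ge t$. Now use $\gamma+p\delta=3$.

(3) The limit of $w$ is $0$, $e_1$ or $e_2$. By hyperbolicity the convergence is exponential, so $V_i\le Cw_i^{q-1}$ is integrable at the end in question. By Levinson's theorem \cite[Chapter 3]{CoL}, the equation $z''+\tau z'-\sigma z+V_iz=0$ has solutions with $(z,z')=e^{\lambda t}\big((1,\lambda)+o(1)\big)$ at that end, for $\lambda=\gamma$ and $\lambda=-\delta$. The function $w_i$ is a positive multiple of the decaying one.
\end{proof}

Since $e^{\delta t}w=(u,v)$, Lemmas \ref{limits} and \ref{basic} show that {\it a positive solution is semi-singular at $0$ if and only if its orbit tends to $e_1$ or $e_2$ as $t\to+\infty$.} For weak coupling this is prevented by a barrier.

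\begin{lemma}\label{barrier}
If $\Theta\le\frac16$, then $X_1,X_2>\alpha:=\frac{2-q}{2+q}$ along every orbit.
\end{lemma}

\begin{proof}
Fix $i$ and drop it from $X_i,Y_i,Z_i$. By \eqref{betas} and Lemma \ref{basic} (1),
\begin{equation}\label{kappa}
Z\le\beta_1(2q-1)\gamma\le\frac{(2q-1)(2-q)}{6q}<\kappa:=\frac{2q(2-q)}{(q+2)^2}.
\end{equation}
The last inequality holds because $12q^2-(2q-1)(q+2)^2=(2-q)(2q^2-q+2)>0$. Consider
$$R=Y-(q+1)(X-\alpha)(1-X).$$
Since $Y>0$ and $X<1$, the inequality $R\le0$ implies $X>\alpha$. So it suffices to prove that $R<0$.

We start near $-\infty$. If $w_i$ has a positive limit there, then $X\to\delta$ and
$$R(-\infty)\le\sigma-(q+1)(\delta-\alpha)\gamma=-\frac{\gamma q^2}{q+2}<0.$$
If $w_i\to0$, then Lemma \ref{basic} (1) and (3) give
$$\limsup_{t\to-\infty}\frac R{1-X}\le2q-1-(q+1)(1-\alpha)=-\alpha<0.$$
In both cases $R<0$ near $-\infty$.

Suppose that $R$ has a first zero. There $R'\ge0$ and $\alpha<X<1$. By \eqref{XYZ}, at this point $X'=(1-X)((q+1)\alpha-qX)-Z$, and
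\begin{align*}
\frac{R'}{q+1}={}&(1-X)\Big\{2(X-\alpha)(qX-1)-(1+\alpha-2X)\big((q+1)\alpha-qX\big)\Big\}\\
&+(1+\alpha-2X)Z.
\end{align*}
The expression in braces equals
$$\big(q-2+(q+2)\alpha\big)X+\alpha\big(2-(1+\alpha)(q+1)\big)=-\kappa.$$
As $1+\alpha-2X<1-X$, we get $R'\le(q+1)(1-X)(Z-\kappa)<0$ from \eqref{kappa}. This is a contradiction.
\end{proof}

The next two lemmas produce an orbit that is not global. In their statements and proofs we replace $w_i$ by $\mu_i^{1/(2q)}w_i$, and rescale $a$ and $y$ accordingly. This does not change $X_i,Y_i,Z_i,V_i$. Equations \eqref{ode} and \eqref{int} keep their form, now with
$$f_i(w)=w_i^p+\beta_iw_i^qw_j^{q+1}.$$
Put $E(t)=e^{2(q-1)t}$. Along $w^a$ we have $V_i=Ef_i(y)/y_i$ and $y_i'/y_i=X_i-1$. Differentiating \eqref{int} gives
\begin{equation}\label{start}
\lim_{t\to-\infty}\frac{1-X_i}{E}=\frac{f_i(a)}{(2q-1)a_i}.
\end{equation}

\begin{lemma}\label{large}
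If $\beta_1(q-1)>384^2$, then the orbit $w^a$ with $a=(\frac13,1)$ is not global.
\end{lemma}

\begin{proof}
Suppose that it is global. Then $0<y_1\le\frac13$ and $0<y_2\le1$ on $\R$. Letting $t\to\infty$ in \eqref{int} gives $\int_\R Ef_1(y)\le\frac13$. Define $t_0<t_1$ by
$$E(t_0)=\frac1{8\beta_1},\qquad E(t_1)=\frac{q-1}2.$$

{\it Step 1. We have $y_2(t_1)\ge\frac12$.} As long as $y_2\ge\frac12$, the inequality $\beta_2\le\beta_1$ gives
$$f_2(y)\le1+\frac{y_1}{y_2}f_1(y)\le1+\frac23f_1(y).$$
If also $t\le t_1$, then \eqref{int} yields $1-y_2\le\frac14+\frac29<\frac12$. So $y_2$ cannot reach $\frac12$ by time $t_1$.

{\it Step 2. We have $y_1(t_0)^{q-1}\ge\frac14$.} The function $\eta=1-X_1$ satisfies $\eta'=V_1-\eta(1-\eta)$, and $V_1\le2\beta_1E$. By \eqref{start}, $\eta<4\beta_1E$ near $-\infty$. At a first time $t\le t_0$ with $\eta=4\beta_1E$ we would have $\eta\le\frac12$, and hence
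$$\eta'\le2\beta_1E-\frac\eta2=0<(4\beta_1E)'.$$
This is impossible. Therefore $\int_{-\infty}^{t_0}\eta\le\frac1{4(q-1)}$, and $y_1(t_0)^{q-1}\ge3^{1-q}e^{-1/4}\ge\frac14$.

{\it Step 3.} Since $X_1>0$, we have $y_1'/y_1>-1$. Thus $y_1(t_1)^{q-1}\ge\frac14\big(E(t_0)/E(t_1)\big)^{1/2}$, and
$$V_1(t_1)\ge\beta_1\big(Ey_1^{q-1}y_2^{q+1}\big)(t_1)\ge\frac{\beta_1}{32}\sqrt{E(t_0)E(t_1)}=\frac{\sqrt{\beta_1(q-1)}}{128}>3.$$
This contradicts Lemma \ref{basic} (2).
\end{proof}

Near the critical exponent we use a Pohozaev function for each component,
$$P_i=e^{\tau t}w_i^2\big[V_i-(q+1)X_i(1-X_i)\big].$$
From \eqref{XYZ} and $(e^{\tau t}w_i^2)'=(2X_i-1)e^{\tau t}w_i^2$ we obtain
\begin{equation}\label{P}
P_i'=e^{\tau t}w_i^2\big[(q+1)Z_i(X_j-X_i)-(2-q)V_i\big].
\end{equation}
Along $w^a$ we have $e^{\tau t}w_i^2=e^ty_i^2\le a_i^2e^t$, so $P_i(-\infty)=0$. Where $0<X_i<1$, the function $L_i=\ln\frac{X_i}{1-X_i}$ satisfies
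\begin{equation}\label{L}
L_i'=-q-\frac{P_i}{e^{\tau t}w_i^2X_i(1-X_i)}.
\end{equation}

\begin{lemma}\label{near}
For every $B>0$ there is $\varepsilon(B)>0$ with the following property. If $\beta_1\le B$ and $2-q\le\varepsilon(B)\beta_1$, then the orbit $w^a$ with $a=(B+2,1)$ is not global.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of parameters with $0<\beta_2\le\beta_1\le B$ and $(2-q)/\beta_1\to0$ for which $w=w^a$ is global. We omit the index of the sequence. Then $q\to2$, and we may assume that $\beta_i\to\bar\beta_i\in[0,B]$.

{\it Step 1. The limit problem.} By Lemma \ref{basic}, $w_i^{2q}\le\frac32$ and $|w_i'|\le w_i$. So a subsequence converges in $C^2_{loc}(\R)$ to a solution $\bar w$ of the system with $q=2$, $\tau=0$ and coefficients $\bar\beta_i$. We mark the quantities attached to $\bar w$ with a bar.

By dominated convergence $\bar y$ satisfies \eqref{int}. Hence $\bar w_i>0$ near $-\infty$, and then on $\R$, because $|\bar w_i'|\le\bar w_i$. The bounds for $V_i$ in Lemma \ref{basic} pass to the limit and give $0<\bar X_i<1$. Identities \eqref{start}--\eqref{L} hold for $\bar w$. Since
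$$\bar f_1(a)/a_1\ge(B+2)^4>1+B(B+2)^3\ge\bar f_2(a)/a_2,$$
\eqref{start} shows that $\bar X_1<\bar X_2$ near $-\infty$.

On the maximal half-line where $\bar X_1<\bar X_2$, \eqref{P} gives $\bar P_1\ge0\ge\bar P_2$. Then \eqref{L} gives $\bar L_1'\le-2\le\bar L_2'$. So $\bar L_2-\bar L_1$ is positive and nondecreasing there, and the half-line must be all of $\R$. It follows that $\bar X_1\to0$, and hence $\bar w_1\to0$, as $t\to+\infty$. Put
$$I=\int_{-\infty}^0(\bar w_1\bar w_2)^3(\bar X_2-\bar X_1)\,dt>0,$$
and fix $t_*>0$ such that $\bar X_1(t_*)<\frac14$ and $10\,\bar w_1(t_*)^2<I$.

{\it Step 2. The contradiction.} We have $Z_1\le\frac32\beta_1$ and $V_1<3$. So, far enough along the sequence,
\begin{equation}\label{Pbound}
|P_1'|\le5\beta_1e^{\tau t}w_1^2\le5\beta_1a_1^2e^t\quad\text{on }\R.
\end{equation}
Divide \eqref{P} by $\beta_1$ and integrate. As $w_1^2Z_1=\beta_1(w_1w_2)^{q+1}$, dominated convergence gives
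$$\frac{P_1(t_*)}{\beta_1}\longrightarrow3\int_{-\infty}^{t_*}(\bar w_1\bar w_2)^3(\bar X_2-\bar X_1)\,dt\ge3I.$$
This holds also when $\bar\beta_1=0$. We may therefore fix one member of the sequence for which \eqref{Pbound} holds and
$$P_1(t_*)>2I\beta_1,\qquad X_1(t_*)<\tfrac14,\qquad10\,e^{\tau t_*}w_1(t_*)^2<I.$$
For $t\ge t_*$, as long as $P_1>0$, \eqref{L} keeps $X_1$ below $\frac14$. Hence $e^{\tau t}w_1^2\le\frac I{10}e^{-(t-t_*)/2}$, and \eqref{Pbound} gives $P_1>I\beta_1$. Both bounds therefore hold for all $t\ge t_*$. They contradict $P_1\le3e^{\tau t}w_1^2$ for large $t$.
\end{proof}

We now pass from a non-global orbit to a semi-singular solution. In a shooting argument the borderline orbit might converge to an unstable positive equilibrium instead of $e_1$ or $e_2$. We deal with this by counting the orbits that leave that equilibrium.

\begin{lemma}\label{shoot}
If some orbit $w^a$ is not global, then \eqref{S} has a positive solution that is semi-singular at $0$.
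\end{lemma}

\begin{proof}
Suppose that no global orbit tends to $e_1$ or $e_2$ at $+\infty$. By a {\it stable outcome} of an orbit we mean either that it is not global, or that it tends to a specified sink.

A stable outcome of $w$ is shared by every orbit that passes close enough to a given point $(w(t),w'(t))$. For a sink this follows from Lemma \ref{sink}. If $T<\infty$ and $w_i(T)=0$, then $w_i'(T)\ne0$, because $w_i$ solves a linear equation with the bounded coefficient $V_i$. So nearby solutions also leave $\Q$.

Consequently each stable outcome occurs for $w^a$ on an open set of $a\in\Q$. If there are $N$ sinks, this gives $N+1$ disjoint open sets. All of them are nonempty, by Lemma \ref{family} and the hypothesis.

If $h$ has a single zero, then $N=1$ and the two sets cover $\Q$, by Lemma \ref{limits}. This contradicts the connectedness of $\Q$. In the other two cases of \eqref{zeros} there is exactly one positive equilibrium $e$ that is not a sink. Let $s_0$ be the corresponding zero.

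{\it Step 1. Up to translation, at most $N$ nonconstant orbits tend to $e$ as $t\to-\infty$.} By \eqref{polar}, $D^2\Phi(e)$ has the eigenvalue $2q\sigma$ in the direction of $e$. Its eigenvalue in the orthogonal direction $e^\perp$ has the sign of $h'(s_0)$.

If $h$ has three zeros, then $N=2$ and $h'(s_0)<0$. By \eqref{eig}, $(e,0)$ is hyperbolic with a one-dimensional unstable manifold, and the claim follows.

If $s_0$ is a double zero, then $N=1$. One eigenvalue in \eqref{eig} is zero and the other three have negative real part. By the center-unstable manifold theorem \cite{K}, the orbits in question lie, near $t=-\infty$, on a $C^1$ curve through $(e,0)$ tangent to $(e^\perp,0)$. Each half of this curve carries at most one of them. We have $s>s_0$ on one half and $s<s_0$ on the other. If $h\ge0$ near $s_0$, then \eqref{J} gives $s'\le0$, and hence $s\le s_0$, near $-\infty$. If $h\le0$ near $s_0$, it gives $s\ge s_0$. So only one half can occur.

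{\it Step 2.} The orbits of Step 1 have $\Psi<\Phi(e)$, so they do not tend to $e$ at $+\infty$. Each of them thus has a stable outcome. Let $\mathcal F$ be the set of these outcomes; it has at most $N$ elements. Put
$$S=\{a\in\Q: w^a(+\infty)=e\},\qquad U=S\cup\{a\in\Q:\text{the outcome of }w^a\text{ is in }\mathcal F\}.$$
We claim that $U$ is open. It suffices to show that if $a^m\to a\in S$ and $a^m\notin S$, then a subsequence lies in $U$.

Take a small closed ball $\mathcal B\subset\Q\times\R^2$ about $(e,0)$ that contains no other equilibrium. By continuous dependence there are times $t_m$ at which the Cauchy data of $w^{a^m}$ tend to $(e,0)$. Since $a^m\notin S$, these data reach $\partial\mathcal B$ at a first time $t_m'>t_m$. Also $t_m'-t_m\to\infty$, because $(e,0)$ is a rest point. Along a subsequence, the data at $t_m'$ converge to a point of $\partial\mathcal B$ whose backward trajectory stays in $\mathcal B$. By Lemma \ref{limits}, this point lies on one of the orbits of Step 1. For large $m$ in the subsequence, $w^{a^m}$ shares the outcome of that orbit. This proves the claim.

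The set $U$ contains $(s_0,1)$. Its complement is the union of the open sets belonging to the outcomes outside $\mathcal F$, and there is at least one such outcome. This again contradicts the connectedness of $\Q$.
\end{proof}

\section{Positive solutions}

\noindent{\bf Proof of (1) in Theorem \ref{T1}.}
By \eqref{eig}, the unstable manifold of $(e_2,0)$ is a curve tangent to $(w_1,w_2,w_1',w_2')=(1,0,\gamma,0)$. Its branch with $w_1>0$ is a nonconstant orbit. Fix $t_0$ in its domain. By \eqref{bdry}, for $t\ge t_0$,
$$\Phi(w(t))\le\Psi(t_0)<\Phi(e_2)=\min_{\partial\Q}\Phi.$$
By Lemma \ref{limits}, the orbit is therefore global and tends to a positive equilibrium. This gives \eqref{two} near $0$. Since $e^{-\gamma t}w_1=|x|u$, the limits at infinity follow from Lemma \ref{basic} (3) and $w(-\infty)=e_2$. \qed

\medskip
\noindent{\bf Proof of (2) in Theorem \ref{T1}.}
By Lemmas \ref{basic} and \ref{barrier}, $\alpha<X_i<1$ along every orbit. Hence $w_i'/w_i$ is bounded and every orbit is global. By Lemma \ref{basic} (3), no component can tend to $0$ at $+\infty$. So the limit at $+\infty$ is a positive equilibrium $C_0(k,l)$. The last assertion follows from Lemma \ref{family}. \qed

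\medskip
\noindent{\bf Proof of (3) in Theorem \ref{T1}.}
Let $K=384^2$ and $\Lambda=\max\{2K,1/\varepsilon(2K)\}$, and assume $\Theta\ge\Lambda$. If $\beta_1(q-1)>K$, then Lemma \ref{large} applies. Otherwise
$$2-q=\frac{\beta_1(q-1)}\Theta\le\frac12.$$
Then $\beta_1\le2K$ and $2-q\le\beta_1/\Theta\le\varepsilon(2K)\beta_1$, so Lemma \ref{near} applies. In both cases some $w^a$ is not global, and Lemma \ref{shoot} completes the proof. \qed

\medskip
\noindent{\bf Proof of (1) in Theorem \ref{T2}.}
We prove $s\ge s_-$. The argument does not use the order of $\mu_1,\mu_2$, so the upper bound follows by exchanging the components. Recall that $h>0$ on $(0,s_-)$.

Suppose that $s(t_0)<s_-$. If $s'>0$ at every point where $s<s_-$, then $s<s_-$ on $(-\infty,t_0]$. In that case \eqref{J} gives $s'(t_0)<0$, which is absurd. So there is $t_1$ with $s(t_1)<s_-$ and $J(t_1)\le0$. By \eqref{J}, $s$ decreases on $[t_1,\infty)$.

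The limit of $w$ at $+\infty$ is then a nonzero equilibrium with ratio below $s_-$, so it is $e_2$. Since $q<1$, we get $V_1\ge\beta w_1^{q-1}w_2^{q+1}\to+\infty$. But $z=e^{\tau t/2}w_1$ is a positive solution of
$$z''+\Big(V_1-\sigma-\frac{\tau^2}4\Big)z=0.$$
This contradicts Sturm's comparison theorem. \qed

\medskip
\noindent{\bf Proof of (2) in Theorem \ref{T2}.}
Part (1) shows that (b) implies (a).

{\it Step 1. (a) implies (b).} Assume that $h$ has more than one zero. It suffices to find a global orbit $w^a$ with $h(a_1/a_2)\ne0$, because by \eqref{J} its ratio cannot be constant.

{\bf Case 1.} $h$ has three zeros. The middle zero $s_0$ corresponds to a sink. By Lemmas \ref{family} and \ref{sink}, $w^a$ is global for all $a$ near $(s_0,1)$.

{\bf Case 2.} $h$ has a double zero $s_0$. Exchanging the components replaces $h(s)$ by $-s^{2q}h(1/s)$, and the order of $\mu_1,\mu_2$ plays no role here. So we may assume that, for some $\epsilon_0>0$,
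$$0<h(s)\le C(s-s_0)^2\quad\text{for }s_0<s\le s_0+\epsilon_0.$$
Take $w=w^a$ with $a=(s_0+\epsilon,1)$ and $\epsilon>0$ small. The constants below do not depend on $\epsilon$. By Lemmas \ref{limits} and \ref{family}, $w$ is defined beyond $t=0$, $\Psi(0)\le-c$, and $ce^{\gamma t}\le w_2\le e^{\gamma t}$ for $t\le0$.

Put $\xi=s-s_0$, and let $(-\infty,T_1)$ be the maximal half-line on which $w$ is defined and $0<\xi<\epsilon_0$. There $J\le0$ by \eqref{J}, so $\xi\le\epsilon$. For $t<\min\{0,T_1\}$, \eqref{J} also gives $|\xi'|\le C\epsilon^2e^{2q\gamma t}$. Hence $T_1>0$ and $\xi(0)\ge\epsilon/2$. Thus the function $\zeta=-w_2^2\xi'/\xi\ge0$ satisfies $\zeta(0)\le C\epsilon$.

On $[0,T_1)$ we have $\Phi(w)\le-c$ and $s\le s_0+\epsilon_0$. So $c_0\le w_2\le C$ for some $c_0>0$. By \eqref{J},
$$\zeta'=-\tau\zeta+\frac{\zeta^2}{w_2^2}+w_2^{p+1}\frac{s\,h(s)}\xi\le-\tau\zeta+\frac{\zeta^2}{c_0^2}+C\epsilon.$$
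For small $\epsilon$ the right side is negative at $\zeta=\tau c_0^2/2$, so $\zeta$ stays below this value. Therefore $\xi(0)e^{-\tau t/2}\le\xi\le\epsilon$ on $[0,T_1)$. Together with $w_2\ge c_0$, this forces $T_1=\infty$. So $w$ is global.

{\it Step 2. (b) is equivalent to (c).} Let $m=\frac12\ln(\mu_1/\mu_2)\ge0$. For $z\ne0$, the equation $h(e^z)=0$ reads
$$\beta=b(z):=\sqrt{\mu_1\mu_2}\,\frac{\sinh(qz+m)}{\sinh z},$$
and $\beta^*=\sup_{z<0}b(z)$. Since $q<1$, we have $b\to0$ at $\pm\infty$. Since $z\coth z$ increases for $z>0$,
$$b'/b\le q\coth qz-\coth z<0\quad\text{for }z>0.$$

If $m=0$, then $h(1)=0$, and $b$ is even with range $(0,q\mu_1)$. So there is no other zero exactly when $\beta\ge q\mu_1=\beta^*$.

If $m>0$, then $h(1)\ne0$ and $b(0\pm)=\pm\infty$. So there is exactly one zero with $z>0$. On $(-\infty,0)$ the function $b$ is positive near $-\infty$. It therefore attains a positive maximum $\beta^*$ and takes every value in $(0,\beta^*]$. So there is no other zero exactly when $\beta>\beta^*$. \qed

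\medskip
\noindent{\bf Proof of (3) in Theorem \ref{T2}.}
The solution in Theorem \ref{T1} (1) has $u/v\to0$ at infinity, so it is not synchronized. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T3}.}
Now $q=2$, $\delta=\gamma=\frac12$ and $\tau=0$. System \eqref{ode} is Hamiltonian, with the polynomial energy
$$\Psi=H_1(w_1,w_1')+H_2(w_2,w_2')+\frac\beta3w_1^3w_2^3,\qquad H_i(\xi,\eta)=\frac{\eta^2}2-\frac{\xi^2}8+\frac{\mu_i\xi^6}6.$$
Its level sets in $\overline\Q\times\R^2$ are compact, and \eqref{bdry} still holds. By \cite{CGS}, $v_0$ is radial and $\phi(t)=r^{1/2}v_0(r)$ is constant or periodic, with $\mathcal E:=H_2(\phi,\phi')<0$.

It suffices to find a solution $w:\R\to\Q$ such that $w-(0,\phi)\to0$ exponentially at $+\infty$. Indeed, $u=e^{t/2}w_1$ then has a positive finite limit, as in Lemma \ref{basic} (3). Note that the linearization of \eqref{ode} along $(0,\phi)$ decouples, and its first equation is $z''=z/4$.

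{\bf Case 1.} $\phi$ is constant. Then $(0,\phi)=e_2$, and the eigenvalues at $(e_2,0)$ are $\pm\frac12$ and $\pm\sqrt{-1}$. As in \cite{CYY}, we use the stable manifold. Take its branch with $w_1>0$, on which $\Psi=\Phi(e_2)$. Suppose that this solution, continued backwards, reaches $\partial\Q$ in finite time. By \eqref{bdry}, at that time $w'=0$ and $w\in\{e_1,e_2\}$. This contradicts uniqueness for the Cauchy problem.

{\bf Case 2.} $\phi$ is not constant. Then $\Gamma=\{(0,\phi,0,\phi')\}$ is a hyperbolic closed trajectory in the level $\{\Psi=\mathcal E\}$. Its local stable manifold is a smooth annulus containing $\Gamma$. Along $\Gamma$, the tangent plane of this annulus is spanned by the flow direction and $(1,0,-\frac12,0)$. For small $\epsilon>0$, the annulus therefore meets $\{w_1=\epsilon\}$ in an embedded circle $\mathcal C$ transverse to the flow. Along a solution starting on $\mathcal C$, $w_1$ decreases strictly to $0$, and $w$ stays in $\Q$ and converges exponentially to a translate of $(0,\phi)$. Since we may translate in $t$, we only need one of these solutions to stay in $\Q$ for all negative times.

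Suppose that each of them reaches $\partial\Q$ in finite backward time. As $\mathcal E<0$, exactly one component $w_i$ vanishes at the first such time, and $w_i'>0$ there by uniqueness. Hence the hitting time is smooth on $\mathcal C$, and by connectedness the index $i$ is constant. Distinct points of $\mathcal C$ lie on distinct trajectories. So the hitting points form a smooth simple closed curve $\mathcal C'$.

The form $dw_1'\wedge dw_1+dw_2'\wedge dw_2$ vanishes on any surface that lies in an energy level and is tangent to the flow. Apply Stokes' theorem to the annulus between $\Gamma$ and $\mathcal C$, and to the tube of trajectories between $\mathcal C$ and $\mathcal C'$. With $j=3-i$, this gives
\begin{equation}\label{area}
\Big|\oint_{\mathcal C'}w_j'\,dw_j\Big|=\Big|\oint_\Gamma w_2'\,dw_2\Big|={\rm area}(D),
\end{equation}
where $D=\{(\xi,\eta):\xi>0,\ H_2(\xi,\eta)<\mathcal E\}$ is the interior of the Jordan curve $(\phi,\phi')$.

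On $\mathcal C'$ we have $w_i=0$ and $w_i'=\sqrt{2(\mathcal E-H_j(w_j,w_j'))}>0$. So $(w_j,w_j')$ maps $\mathcal C'$ injectively onto a Jordan curve on which $H_2\le H_j<\mathcal E$; here we use $\mu_1\ge\mu_2$. This curve lies in $D$, so it encloses an area strictly less than that of $D$. This contradicts \eqref{area}. \qed

\end{document}
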